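# Decompositions of iterates of a general rational function: a proof by counting ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakovich proved that the iterates of a general rational function of degree $m\ge2$ have only the obvious decompositions. His proof occupies two papers and uses different methods for $m=2$, $m=3$ and $m\ge4$. We give one short proof for all degrees, by comparing the ramification of an iterate over the points of a single fibre. We also deduce his description of the periodic curves of general product endomorphisms of $\mathbb P^1\times\mathbb P^1$, without using the classification of invariant curves.

## 1. Introduction

We work over $\mathbb C$. We write $A^n$ for the $n$-th iterate of a rational function $A$, and $\mathrm{Rat}_m$ for the variety of rational functions of degree $m$. A rational function of degree at least two is *indecomposable* if it is not a composition of two rational functions of degree at least two.

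We give new proofs of the main theorem of [P2] and of its application to periodic curves.

**Theorem 1** ([P2, Theorem 1.1]). *For every $m\ge2$ there is a non-empty Zariski open set $U_1\subset\mathrm{Rat}_m$ with the following property. If $A\in U_1$, $n\ge1$, and $A^n=A_r\circ\dots\circ A_1$ with all $A_i$ indecomposable, then $r=n$ and*
$$A_i=\mu_i^{-1}\circ A\circ\mu_{i-1}\qquad(1\le i\le n)$$
*for some Möbius transformations $\mu_i$ with $\mu_0=\mu_n=\mathrm{id}$.*

**Theorem 2** ([P2, Theorem 1.2]). *For every $m\ge2$ there is a non-empty Zariski open set $U_2\subset\mathrm{Rat}_m$ with the following property. Let $A_1,A_2\in U_2$, and let $C\subset\mathbb P^1\times\mathbb P^1$ be an irreducible curve that is not a vertical or horizontal line. Then $C$ is periodic under $(A_1,A_2)$ if and only if $A_2=\alpha\circ A_1\circ\alpha^{-1}$ for some Möbius transformation $\alpha$, and $C$ is one of the graphs*
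$$y=(\alpha\circ A_1^s)(x),\qquad x=(A_1^s\circ\alpha^{-1})(y)\qquad(s\ge0).$$
*In particular, every such periodic curve is invariant.*

### Previous proofs

Pakovich proves Theorem 1 in three cases.

- For $m\ge4$ [P1], he estimates the genus of the curves $A(x)=G(y)$ and studies their reducibility when $A$ has monodromy group $S_m$. He concludes with a strengthened Sylvester–Schur theorem on prime divisors of binomial coefficients.
- For $m=3$ [P2], he uses maps between orbifolds, Fried's theorem on reducible fibre products, and Lattès maps.
- For $m=2$ [P2], he determines the deck transformations of all iterates by a genus computation.

His proof of Theorem 2 also needs the classification of semiconjugacies and invariant curves [P3, P4], and a case analysis showing that a general map is not a generalized Lattès map.

Y. Zhang [Z] has recently proved analogues of both theorems on $\mathbb P^k$ for $k\ge2$, by determining the orbits of the monodromy group on pairs of leaves of the preimage tree. That argument assumes that the map is not postcritically finite. In dimension one, postcritically finite maps are Zariski dense, as recalled in [Z], so the assumption is not available. To my knowledge, Pakovich's proofs of Theorems 1 and 2 are the only ones in the literature.

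### What is new

We derive Theorem 1 from the following criterion. Its proof uses only Lüroth's theorem, the local form of a holomorphic map, and the fact that a rational function of degree $d$ has $2d-2$ critical points counted with multiplicity.

**Theorem 3.** *Let $A$ be an indecomposable rational function of degree $m\ge2$, and let $V$ be its set of critical values. Suppose there is $v\in V$ such that $A(v)\notin V$ and the set*
$$T=A^{-1}(A(v))\setminus\{v\}$$
*is disjoint from $V\cup A(V)$. Then, for every $n\ge1$, the only fields between $\mathbb C(A^n)$ and $\mathbb C(z)$ are the fields $\mathbb C(A^j)$, $0\le j\le n$.*

The idea is that every iterate of $A$ has more ramification over $v$ than over all of $T$. An unexpected decomposition would copy the ramification over $v$ into the ramification over $T$.

The criterion and this argument are the main novelty. There is no case distinction on $m$, and no analysis of the genus or reducibility of a curve. No orbifolds or number theory are needed.

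Section 2 proves Theorem 3, and Section 3 checks that its hypothesis holds for a general map. This completes Theorem 1. Section 4 proves Theorem 2, with a count of points replacing the theory of generalized Lattès maps.

The proofs rely only on textbook facts; ideas taken from the papers above are credited where they occur. Theorems 1 and 2 are obtained exactly as stated in [P2]. Our explicit conditions on $A$ differ from Pakovich's, and we do not claim that our open sets contain his.

**Notation.** We write $\deg_pX$ for the local degree of $X$ at $p$. Non-constant holomorphic maps of compact Riemann surfaces are surjective, so we cancel them on the right without comment.

## 2. Proof of Theorem 3

For a non-constant rational function $X$ and a finite set $Y\subset\mathbb P^1$, put
$$b_X(Y)=\sum_{p\in X^{-1}(Y)}(\deg_pX-1)=|Y|\deg X-|X^{-1}(Y)|.$$
We write $b_X(v)$ for $b_X(\{v\})$. Let $A$, $v$, $T$ be as in Theorem 3.

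**Lemma 4.** *If $X=A^k$ with $k\ge1$, then $b_X(v)>b_X(T)$.*

*Proof.* Since $|A^{-1}(v)|\le m-1$, we have $|X^{-1}(v)|\le(m-1)m^{k-1}$. Hence $b_X(v)\ge m^{k-1}$.

If $k=1$, then $b_X(T)=0$. Let $k\ge2$. The set of critical values of $A^2$ is $V\cup A(V)$, which misses $T$. So $\deg_pX=\deg_pA^{k-2}$ for all $p\in X^{-1}(T)$, and therefore
$$b_X(T)\le2m^{k-2}-2<m^{k-1}.\qquad\square$$

**Lemma 5.** *Let $X,G,H$ be non-constant rational functions with*
$$A\circ X=G\circ H,\qquad\mathbb C(X,H)=\mathbb C(z),\qquad\deg H\ge2.$$
*Then $b_X(v)\le b_X(T)$.*

*Proof.* Put $w=A(v)$ and
$$Z=X^{-1}(\{v\}\cup T)=H^{-1}(G^{-1}(w)).$$
Since $w\notin V$, for each $u\in\{v\}\cup T$ there is a local inverse $\psi_u$ of $A$ with $\psi_u(w)=u$. Near any $p\in Z$ we have
$$X=\psi_{X(p)}\circ G\circ H.\tag{1}$$
We claim:

(a) $\deg_pH=1$ for all $p\in Z$;

(b) the map $(X,H)$ is injective on $Z$.

If (a) failed at $p$, or (b) failed at a pair $p,p'$, then $H$ would take every value in a punctured neighbourhood of $H(p)$ at two distinct points near $p$, respectively near $p$ and $p'$. By (1), $X$ would also agree at these two points. But $z$ is a rational function of $X$ and $H$, so $(X,H)$ is injective outside a finite set. This proves the claim.

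By (1) and (a),
$$\deg_pX=\deg_{H(p)}G\qquad(p\in Z).\tag{2}$$

Now let $p\in X^{-1}(v)$. By (a) and $\deg H\ge2$, we can choose $p^*\ne p$ with $H(p^*)=H(p)$. Then $p^*\in Z$, and $X(p^*)\ne v$ by (b), so $p^*\in X^{-1}(T)$. By (2), $\deg_{p^*}X=\deg_pX$. The map $p\mapsto p^*$ is injective, because $H$ is injective on $X^{-1}(v)$ by (b). Summing over $p$ gives $b_X(v)\le b_X(T)$. $\square$

*Proof of Theorem 3.* Put $K_j=\mathbb C(A^j)$, and let $K_n\subset L\subset K_0$. By Lüroth's theorem, $L=\mathbb C(H)$ and $A^n=G\circ H$ for some rational functions $G,H$. We use induction on $n$. The case $n=1$ is the indecomposability of $A$.

Let $n\ge2$. By induction, $\mathbb C(A^{n-1},H)=K_j$ for some $j$.

If $j=0$, then Lemmas 4 and 5 with $X=A^{n-1}$ force $\deg H=1$. So $L=K_0$.

If $j\ge1$, then $H=H'\circ A$ for some $H'$, and $A^{n-1}=G\circ H'$. By induction, $\mathbb C(H')=K_i$ for some $i\le n-1$. So $L=K_{i+1}$. $\square$

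Splitting according to whether $\mathbb C(A^{n-1},H)=\mathbb C(z)$ is an idea from the proof of [P2, Theorem 1.3], where it is used to bound $\deg H$. Statement (a) is the unramified case of Abhyankar's lemma.

## 3. Proof of Theorem 1

Put $N=2m-2$. For $A\in\mathrm{Rat}_m$, list the critical points with multiplicity as $c_1,\dots,c_N$. Let $U_1$ be the set of $A$ such that

**(G1)** the $4N$ points $p_{j,i}=A^j(c_i)$, $0\le j\le3$, $1\le i\le N$, are distinct.

**The set $U_1$ is Zariski open.** The tuples $(A,c_1,\dots,c_N)$ form a closed subset $\Sigma$ of $\mathrm{Rat}_m\times(\mathbb P^1)^N$. Condition (G1) fails on a closed subset of $\Sigma$. The projection to $\mathrm{Rat}_m$ is a closed map, because $(\mathbb P^1)^N$ is projective.

**The set $U_1$ is non-empty.** The $N$ transpositions
$$(1\,2),(1\,2),(1\,3),(1\,3),\dots,(1\,m),(1\,m)$$
have product one and generate a transitive group. By Riemann's existence theorem, they are the local monodromies of a connected cover $f$ of $\mathbb P^1$ of degree $m$, branched exactly over $1,2,\dots,N$. The cover has genus zero by the Riemann–Hurwitz formula.

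Choose the coordinate on the source so that $f(0)=0$, $f(\infty)=\infty$ and $f'(0)=1$. Let $a_i\in\mathbb C^*$ be the critical point with $f(a_i)=i$. For the function $f_t(z)=f(tz)$ we have, as $t\to0$,
$$p_{0,i}=a_i/t,\qquad p_{j,i}=t^{j-1}\bigl(i+O(t)\bigr)\quad(j=1,2,3).\tag{3}$$
So $f_t\in U_1$ for all small $t\ne0$.

**Theorem 3 applies to every $A\in U_1$.** A composition of functions of degrees $a,b\ge2$ has at most $(2a-2)+(2b-2)<2ab-2$ critical values. Since $A$ has $2m-2$ critical values, it is indecomposable. By (G1), the sets $V$ and $A(V)$ are disjoint, and $A$ is injective on their union. So every $v\in V$ satisfies the hypothesis.

**Conclusion.** Let $A\in U_1$ and $A^n=A_r\circ\dots\circ A_1$ with all $A_i$ indecomposable. By Lüroth's theorem, the fields $\mathbb C(A_i\circ\dots\circ A_1)$, $0\le i\le r$, form a maximal chain from $K_0$ to $K_n$. By Theorem 3 this chain is $K_0\supset K_1\supset\dots\supset K_n$. Hence $r=n$ and
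$$A_i\circ\dots\circ A_1=\mu_i^{-1}\circ A^i$$
for Möbius transformations $\mu_i$ with $\mu_0=\mu_n=\mathrm{id}$. Comparing consecutive equations gives $A_i=\mu_i^{-1}\circ A\circ\mu_{i-1}$. This proves Theorem 1. $\square$

## 4. Proof of Theorem 2

For $A\in U_1$ put $P_j=\{p_{j,1},\dots,p_{j,N}\}$. Thus $P_0$ is the critical set, $P_1=V$, and $P_{j+1}=A(P_j)$.

### 4.1. Semiconjugacies

The reduction to Case 1 below, and the comparison of ramification in that case, go back to Pakovich [P3]. The same induction is used in [Z].

**Proposition 6.** *Let $A\in U_1$ and $r\ge1$. Let $S$ be a compact connected Riemann surface, and let $X:S\to\mathbb P^1$ and $F:S\to S$ be non-constant holomorphic maps with $X\circ F=A^r\circ X$. Then there are an isomorphism $\mu:S\to\mathbb P^1$ and an integer $l\ge0$ such that*
$$X=A^l\circ\mu,\qquad\mu\circ F=A^r\circ\mu.$$

*Proof.* We use induction on $\deg X$. Let $L$ be the subfield of the function field $\mathbb C(S)$ generated by $X$ and $F^*\mathbb C(S)$.

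*Case 1: $L=\mathbb C(S)$.* We show that $X$ is an isomorphism, so that we can take $\mu=X$ and $l=0$.

The map $(X,F)$ is injective outside a finite set. So for all but finitely many $y$, the map $F$ sends $X^{-1}(y)$ injectively, and hence bijectively, to $X^{-1}(A^r(y))$.

For any $y\in\mathbb P^1$, let $\sigma_y$ be the permutation of the sheets of $X$ given by a small loop around $y$, and let $\nu(y)$ be its order. The image of this loop under $A^r$ winds $d=\deg_yA^r$ times around $A^r(y)$. The map $F$ carries the lifts of the first loop bijectively to the lifts of the second. Hence
$$\sigma_y\ \text{ is conjugate to }\ (\sigma_{A^r(y)})^{d}.\tag{4}$$

Define
$$E_j=\{y\in\mathbb P^1:\ \nu(A^j(y))\nmid\deg_yA^j\}\qquad(j\ge0).$$
Then $E_0$ is the set of critical values of $X$, each $E_j\subset A^{-j}(E_0)$ is finite, and $E_r=E_0$ by (4). The chain rule gives $A(E_{j+1})\subset E_j$ and $A^{-1}(E_j)\setminus P_0\subset E_{j+1}$. So the finite set
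$$E=E_0\cup\dots\cup E_{r-1}=E_1\cup\dots\cup E_r$$
satisfies
$$A(E)\subset E,\qquad A^{-1}(E)\setminus P_0\subset E.$$

Put $e=|E\cap V|$. By the first inclusion and (G1), $E$ contains at least $e$ points of each of $P_1,P_2,P_3$. So $3e\le|E|$. A point of $V$ has $m-2$ non-critical preimages under $A$, and any other point has $m$. So the second inclusion gives $m|E|-2e\le|E|$. Together,
$$3e\le|E|\le(m-1)|E|\le2e.$$
Thus $e=0$ and $E=\varnothing$. So $X$ is an unramified cover of the sphere, hence an isomorphism.

*Case 2: $L\ne\mathbb C(S)$.* The field $L$ corresponds to a map of compact Riemann surfaces $W:S\to S'$ of degree at least two. We have $X=X'\circ W$ and $F=Y\circ W$ for some maps $X':S'\to\mathbb P^1$ and $Y:S'\to S$. Cancelling $W$ in $X\circ F=A^r\circ X$ gives
$$X'\circ(W\circ Y)=A^r\circ X'.$$
Since $\deg X'<\deg X$, by induction we may identify $S'$ with $\mathbb P^1$ so that $X'=A^k$ and $W\circ Y=A^r$.

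The field $Y^*\mathbb C(S)$ then lies between $\mathbb C(A^r)$ and $\mathbb C(z)$. By Theorem 3 it equals $\mathbb C(A^j)$ for some $j\le r$. This means that $\mu\circ Y=A^j$ for an isomorphism $\mu:S\to\mathbb P^1$. It follows that $W=A^{r-j}\circ\mu$. Hence $X=A^{k+r-j}\circ\mu$ and $\mu\circ F=A^j\circ W=A^r\circ\mu$. $\square$

### 4.2. Removing symmetries

Let $U_2$ be the set of $A\in U_1$ such that

**(G2)** the identity is the only Möbius transformation preserving each of $P_0,P_1,P_2,P_3$.

As in [P2, §5], we exclude symmetries using cross-ratios and deduce that $A$ is determined by any of its iterates. Using four sets makes the argument the same in all degrees.

**Lemma 7.** *The set $U_2$ is Zariski open and non-empty.*

*Proof.* On the part of $\Sigma$ where (G1) holds, (G2) fails exactly when some non-trivial permutation of the labels $(j,i)$, fixing each first index, preserves all cross-ratios of the points $p_{j,i}$. This is a closed condition there. So the subset of $\Sigma$ where (G1) or (G2) fails is closed, and so is its image in $\mathrm{Rat}_m$.

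We show that $f_t\in U_2$ for small $t\ne0$. Let $j\in\{1,2\}$. By (3), for all $a\in P_{j-1}$, $b\in P_{j+1}$ and $i\ne k$,
$$\frac{(p_{j,i}-b)(p_{j,k}-a)}{(p_{j,k}-b)(p_{j,i}-a)}=\frac ik+O(t).$$
Suppose a Möbius transformation $\delta$ preserves the four sets, and write $\delta(p_{j,i})=p_{j,\pi(i)}$. Invariance of the cross-ratio gives $\pi(i)/\pi(k)=i/k+O(t)$, with a constant independent of $\delta$. There are only finitely many such fractions, so $\pi(i)/\pi(k)=i/k$ once $t$ is small. Thus the permutation $\pi$ is increasing, hence trivial. So $\delta$ fixes the $2N\ge4$ points of $P_1\cup P_2$, and $\delta=\mathrm{id}$. $\square$

**Lemma 8.** *If $A\in U_2$ and $B^r=A^r$ for some rational function $B$ and some $r\ge1$, then $B=A$.*

*Proof.* By Theorem 3, a right factor of $A^r$ of degree $m^j$ is $A^j$ followed by a Möbius transformation. In particular, $B=\delta\circ A$ with $\delta$ Möbius. Since $B$ commutes with $A^r$, we have $A^r\circ\delta\circ A=\delta\circ A^{r+1}$. So $\delta$ commutes with $A^r$.

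For $0\le j\le r$, the function $A^j\circ\delta$ is therefore a right factor of $A^r=\delta^{-1}\circ A^r\circ\delta$. Hence $A^j\circ\delta=\delta_j\circ A^j$ for Möbius transformations $\delta_j$ with $\delta_0=\delta_r=\delta$. Comparing consecutive equations gives
$$A\circ\delta_j=\delta_{j+1}\circ A\qquad(j\in\mathbb Z/r\mathbb Z).$$
Comparing critical points shows that every $\delta_j$ preserves $P_0$. The same identities show that if every $\delta_j$ preserves a set $P$, then every $\delta_j$ preserves $A(P)$. So $\delta$ preserves $P_0,\dots,P_3$, and $\delta=\mathrm{id}$ by (G2). $\square$

### 4.3. Periodic curves

Let $A_1,A_2\in U_2$ and $C$ be as in Theorem 2, and suppose $(A_1^r,A_2^r)(C)=C$ with $r\ge1$. Let $S$ be the normalization of $C$. The coordinates give non-constant maps $X_1,X_2:S\to\mathbb P^1$, and $(A_1^r,A_2^r)$ lifts to a map $F:S\to S$ with $X_i\circ F=A_i^r\circ X_i$.

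By Proposition 6, there are isomorphisms $\mu_i:S\to\mathbb P^1$ and integers $l_i\ge0$ such that
$$X_i=A_i^{l_i}\circ\mu_i,\qquad F=\mu_i^{-1}\circ A_i^r\circ\mu_i\qquad(i=1,2).$$
Put $\alpha=\mu_2\circ\mu_1^{-1}$. Then $(\alpha^{-1}\circ A_2\circ\alpha)^r=A_1^r$, so $A_2=\alpha\circ A_1\circ\alpha^{-1}$ by Lemma 8. Using $\mu_1$ as the coordinate on $S$, we get
$$C=\bigl\{\bigl(A_1^{l_1}(z),\ \alpha(A_1^{l_2}(z))\bigr):z\in\mathbb P^1\bigr\}.\tag{5}$$
This is the graph $y=(\alpha\circ A_1^{l_2-l_1})(x)$ if $l_1\le l_2$, and the graph $x=(A_1^{l_1-l_2}\circ\alpha^{-1})(y)$ otherwise.

Conversely, let $A_2=\alpha\circ A_1\circ\alpha^{-1}$. Each graph in Theorem 2 has the form (5), and $(A_1,A_2)$ sends the point with parameter $z$ to the point with parameter $A_1(z)$. So each of these graphs is invariant. This proves Theorem 2. $\square$
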